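# Maximum thermal noise of a superconducting weak link

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest zero-frequency current noise that a phase-biased Josephson junction with an $N$-channel cross section can have in equilibrium. The normal region is arbitrary within mean-field scattering theory: it may be long, disordered, resonant, magnetic or lossy. We prove that the maximum is attained by the short ballistic contact at phase difference $\pi$, for every temperature and every quasiparticle damping $\eta$ in the electrodes. In particular, $S(0)\le N(8e^2k_BT/h+e^2\Delta^2/\hbar\eta)$. For lossless normal regions we also obtain a sharp bound at limited transparency, which is linear in the transmission.

---

Josephson junctions with a few conduction channels are now made from semiconductor nanowires as well as from atomic contacts. Changes in the occupation of their Andreev levels can be followed in real time [1], and the nanowire spectra show clear effects of finite length and spin-orbit coupling [2]. The equilibrium noise of the supercurrent has also been measured directly in a long diffusive junction [3]. Many of these devices cannot be described by energy-independent transmission coefficients.

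The basic theoretical results are due to Martín-Rodero, Levy Yeyati and García-Vidal [4] and, for the ballistic contact, to Averin and Imam [5]. For a short channel of transmission $\alpha$, to leading order in the damping $\eta$, Ref. [4] gives

$$
S(0)\simeq\frac{2e^2}{h}\frac{\pi}{\eta}\frac{\Delta^4\alpha^2\sin^2\phi}{E_A^2}\,f(E_A)[1-f(E_A)],\tag{1}
$$

where $E_A=\Delta[1-\alpha\sin^2(\phi/2)]^{1/2}$ and $f$ is the Fermi function. This expression is largest for $\alpha=1$ and $\phi\to\pi$, where it tends to $e^2\Delta^2/\hbar\eta$. Later work treated short multichannel contacts [6], their full frequency response [7], and diffusive junctions of finite length [8]. Each of these calculations concerns a particular class of scatterers. They leave open whether another structure could be noisier than the ballistic contact. A long junction or a cavity can hold arbitrarily many levels, with lifetimes far longer than $\hbar/\eta$.

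Here we settle this question by maximizing the noise over all normal regions, without expanding in $\eta$. We prove that a junction with an $N$-channel cross section obeys

$$
S(0)\le N S_*(T,\eta)\le N\left(\frac{8e^2k_BT}{h}+\frac{e^2\Delta^2}{\hbar\eta}\right),\tag{2}
$$

where $S_*$, given in Eq. (22), is the exact noise of one short ballistic channel at $\phi=\pi$. The proof rests on causality and passivity, as do the Bode–Fano limits of circuit theory [9]. The closest work in method is that of Akhmerov [10], who represents the Josephson free energy by frequency-dependent transmissions and constrains them through the analyticity of the scattering matrix. The noise needs a different argument, because it contains products of retarded and advanced functions. We know of no earlier bound of the form (2).

We use the scattering description of a Josephson junction [11], with fixed superconducting phases. A cross section $\Sigma$ divides the normal region into a left and a right part. It is a piece of ideal lead with $N$ channels, or $2N$ modes counting spin. Each part touches one or more BCS electrodes through any finite number of channels.

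All normal scattering, including interface barriers, is contained in the scattering matrices of the two parts. These are $s_e(z)$ for electrons and $s_h(z)=\sigma_y s_e(-z^*)^*\sigma_y$ for holes. *We assume only that they are analytic, with norm at most one, for* $\operatorname{Im}z>0$. Quantities at real energy $E$ are boundary values. A lack of unitarity at real energy represents damping in the normal region or additional normal contacts. All reservoirs have the same chemical potential and the same temperature $T>0$.

An electrode with gap $\Delta$, phase $\varphi$ and damping $\eta>0$ converts electrons into holes and back with amplitudes $ae^{\mp i\varphi}$, where

$$
a=e^{-u-i\theta},\qquad \zeta\equiv z+i\eta=\Delta\cosh(u+i\theta),\qquad u>0 .\tag{3}
$$

The model of Ref. [4] is the case of one channel with an energy-independent, spin-independent barrier [12]. We write

$$
q=|a|^2,\qquad \kappa=\frac{1+q}{1-q}=\coth u .
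$$

Since $2\cosh u=|\zeta/\Delta-1|+|\zeta/\Delta+1|$, the quantity $u$ increases with $|\operatorname{Re}\zeta|/\Delta$ and with $\operatorname{Im}\zeta/\Delta$. Hence $q(z)\le q(0)<1$, and $\kappa(E)$ is even and decreases with $|E|$. If the electrodes differ, we let $\Delta$ be the largest gap and $\eta$ the smallest damping. Every Andreev reflection probability is then at most $q$.

The amplitudes at $\Sigma$ form a vector $\Psi$ with $8N$ components, labelled by mode, electron or hole character, and direction of motion. Let $R_L$ and $R_R$ be the reflection matrices of the two sides, electrodes included. They are analytic contractions, given by multiple-reflection series that converge because $q\le q(0)<1$. In the basis of right and left movers define

$$
U=\begin{pmatrix}0&R_L\\R_R&0\end{pmatrix},\qquad
J=\begin{pmatrix}\tau_z&0\\0&-\tau_z\end{pmatrix},\qquad
\mathcal G=\frac{1+U}{1-U},\tag{4}
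$$

where $\tau_z=\pm1$ for electrons and holes. The current operator is $\hat I=(e/2)\Psi^\dagger J\Psi$, and $\mathcal G$ is proportional to the retarded Green function at $\Sigma$.

As usual in the scattering theory of noise [13], $\Psi$ equals $U\Psi$ plus the waves emitted by the reservoirs, whose equilibrium covariance is $(1-UU^\dagger)f$. The covariance of $\Psi$ is therefore $Af$, with

$$
A=(1-U)^{-1}(1-UU^\dagger)(1-U^\dagger)^{-1}=\tfrac12(\mathcal G+\mathcal G^\dagger).
$$

In Wick's theorem the normal and anomalous contractions contribute equally, by electron-hole symmetry. One obtains

$$
S(0)\equiv\int dt\,\langle\{\delta\hat I(t),\delta\hat I(0)\}\rangle
=\frac{e^2k_BT}{h}\int dE\,w(E)\operatorname{Tr}(JAJA),\tag{5}
$$

where $w=-\partial f/\partial E$. For a normal ballistic wire $A=1$, and Eq. (5) gives the Nyquist value $8Ne^2k_BT/h$.

We bound Eq. (5) in three steps. The first is a relation between charge transfer and absorption. Send any wave from $\Sigma$ into one side. Let $j_e,j_h$ be the net electron and hole fluxes entering that side, and let $i_e,i_h\ge0$ be the fluxes incident on its electrodes. The normal part neither amplifies waves nor mixes electrons with holes, so

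$$
j_e\ge i_e-q\,i_h,\qquad j_h\ge i_h-q\,i_e .
$$

It follows that $j_e+qj_h\ge0$ and $j_h+qj_e\ge0$, that is, $|j_e-j_h|\le\kappa(j_e+j_h)$. Applied to both sides, this is the matrix inequality

$$
\pm(J+U^\dagger JU)\le\kappa\,(1-U^\dagger U).\tag{6}
$$

Replacing every scattering and Andreev matrix by its adjoint shows that $U^\dagger$ also satisfies (6).

Since $\pm J\le\kappa$, inequality (6) survives the substitution $U\to\rho U$ with $0<\rho<1$. We make this substitution, so that $\mathcal G$ exists and $A>0$. Our bounds will not depend on $\rho$. The integrand of (5) is nonnegative, so Fatou's lemma carries them to the limit $\rho\to1$.

The second step reduces the matrix problem to a scalar one. Introduce the indefinite product $[v,v']=v^\dagger Jv'$, the matrix $X=\mathcal GJ$, and its adjoint with respect to this product, $X^\#=\mathcal G^\dagger J$. Multiplying (6) by $(1-U^\dagger)^{-1}$ on the left and $(1-U)^{-1}$ on the right gives $\pm(\mathcal G^\dagger J\mathcal G+J)\le2\kappa A$. Thus, for $v\ne0$,

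$$
\big|[Xv,Xv]+[v,v]\big|\le2\kappa\operatorname{Re}[v,Xv],\qquad \operatorname{Re}[v,Xv]>0 .\tag{7}
$$

The same relations hold for $X^\#$.

We now use the argument of the Lyapunov inertia theorem [14]. By (7), $X$ has no eigenvalue on the imaginary axis, and $[e^{-tX}v,e^{-tX}v]$ strictly decreases with $t$. Let $\mathcal L_+$ and $\mathcal L_-$ be the spectral subspaces of $X$ for the right and left half-planes. For $v\in\mathcal L_\pm$ this function vanishes as $t\to\pm\infty$. The product is therefore positive definite on $\mathcal L_+$ and negative definite on $\mathcal L_-$. Since $J$ has signature $(4N,4N)$, both subspaces have dimension $4N$.

Choose bases of $\mathcal L_+$ and of its $J$-orthogonal complement in which the product has the matrix $\operatorname{diag}(1,-1)$. In these bases

$$
X=\begin{pmatrix}B&D\\0&-C\end{pmatrix},\qquad
X^\#=\begin{pmatrix}B^\dagger&0\\-D^\dagger&-C^\dagger\end{pmatrix}.
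$$

Applying (7) to $X$ on the first subspace and to $X^\#$ on the second gives

$$
B^\dagger B+1\le\kappa(B+B^\dagger),\qquad CC^\dagger+1\le\kappa(C+C^\dagger).\tag{8}
$$

Let $x_1,\dots,x_{8N}$ be the eigenvalues of $B$ and $C$. We have $AJ=(X+X^\#)/2$ and $\operatorname{Tr}XX^\#=\operatorname{Tr}(BB^\dagger+CC^\dagger-DD^\dagger)$. Dropping the negative term and using (8), we find

$$
\operatorname{Tr}(JAJA)=\tfrac12\operatorname{Tr}XX^\#+\tfrac12\operatorname{Re}\operatorname{Tr}X^2
\le\sum_j\left(\kappa\operatorname{Re}x_j-\tfrac12+\tfrac12\operatorname{Re}x_j^2\right).\tag{9}
$$

Changing the sign of all left movers leaves $J$ fixed and sends $U$ to $-U$, hence $\mathcal G$ to $\mathcal G^{-1}$. So $X$ is similar to $\mathcal G^{-1}J=JX^{-1}J$, and the spectra of $B$ and $C$ are each invariant under $x\to1/x$. Put

$$
F_j=\frac{x_j+x_j^{-1}}{2}=\frac{1+m_j}{1-m_j},\qquad m_j=\left(\frac{x_j-1}{x_j+1}\right)^2 .\tag{10}
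$$

Then $\sum x_j=\sum F_j$ and $\sum x_j^2=\sum(2F_j^2-1)$, and (9) becomes

$$
\operatorname{Tr}(JAJA)\le\sum_{j=1}^{8N}\Phi(F_j),\qquad
\Phi(F)=\kappa\operatorname{Re}F+\operatorname{Re}(F^2)-1 .\tag{11}
$$

The $m_j$ play the role of the scalar factor that relates successive Andreev reflections in the single-channel calculation of Ref. [15]. They have two properties:

(i) $|m_j|\le q$. Indeed, (8) implies $|x_j|^2+1\le2\kappa\operatorname{Re}x_j$, which is the same statement.

(ii) $\sum_jF_j$ and $\sum_jF_j^2$ are analytic for $\operatorname{Im}z>0$. By (i), the two groups of eigenvalues of $X(z)$ stay in fixed compact subsets of the right and left half-planes. These sums are therefore integrals of the resolvent of $X(z)$ over fixed contours.

The third step is to show that any $r$ numbers $F_j=(1+m_j)/(1-m_j)$ with properties (i) and (ii) satisfy

$$
\int dE\,w\sum_{j=1}^r\Phi(F_j)\le r\int dE\,w\,\Phi(F_*),\qquad
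F_*=\frac{1-a^2}{1+a^2}=\frac{\sqrt{\zeta^2-\Delta^2}}{\zeta}.\tag{12}
$$

This does not hold energy by energy, since a resonance can be placed anywhere in the gap. It is here that causality enters. Define

$$
n=F_*^2-1=-\frac{\Delta^2}{\zeta^2},\qquad K_j=\frac{F_*-F_j}{n}.
$$

Write $m_j=-a^2\lambda_j$, with $|\lambda_j|\le1$. If $\lambda_j=1$ then $K_j=0$. Otherwise, direct substitution gives

$$
\frac1{K_j}=F_*+\frac{1+\lambda_j}{1-\lambda_j}.
$$

The last term has nonnegative real part, so in both cases $\operatorname{Re}K_j\ge|K_j|^2\operatorname{Re}F_*$. Moreover $\operatorname{Re}F_*\ge1/\kappa$, and $|n|/\operatorname{Re}F_*=4q/(1-q^2)=\kappa-1/\kappa$. Consequently $K=\sum_jK_j$ and $K^{(2)}=\sum_jK_j^2$ are bounded analytic functions in the upper half-plane, with

$$
\operatorname{Re}K\ge0,\qquad |nK^{(2)}|\le\kappa\operatorname{Re}K .\tag{13}
$$

Since $F_*^2-F_j^2=2nF_*K_j-n^2K_j^2$, the right side of (12) minus the left side equals $\delta_1+\delta_2$, where

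$$
\delta_1=\operatorname{Re}\int dE\,w\,n\left(\kappa K-nK^{(2)}\right),\qquad
\delta_2=2\operatorname{Re}\int dE\,w\,nF_*K .\tag{14}
$$

We show that both terms are nonnegative.

For $\delta_1$, let $W$ stand for $w$ or $w\kappa$. Both are smooth and even, and decrease with $|E|$, exponentially at infinity. Note that $\operatorname{Im}n=2\Delta^2\eta E/(E^2+\eta^2)^2$ is odd, and positive for $E>0$. The function

$$
n_W(z)=\frac1\pi\int d\epsilon\,\frac{W(\epsilon)\operatorname{Im}n(\epsilon)}{\epsilon-z}
$$

is analytic in the upper half-plane and has imaginary part $W\operatorname{Im}n$ on the real axis. It is $O(z^{-2})$ because the numerator is odd. Hence $p_W=Wn-n_W$ is real on the real axis, and Cauchy's theorem gives

$$
\int dE\,W nY=\int dE\,p_WY\tag{15}
$$

for every bounded analytic $Y$. The Kramers–Kronig relation for $n$ yields

$$
p_W(E)=\frac2\pi\int_0^\infty d\epsilon\;\epsilon\operatorname{Im}n(\epsilon)\,\frac{W(E)-W(\epsilon)}{\epsilon^2-E^2}\ \ge0 .\tag{16}
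$$

From the same formula,

$$
p_{w\kappa}(E)-\kappa(E)p_w(E)=\frac2\pi\int_0^\infty d\epsilon\;\epsilon\operatorname{Im}n(\epsilon)\,w(\epsilon)\,\frac{\kappa(E)-\kappa(\epsilon)}{\epsilon^2-E^2}\ \ge0 .\tag{17}
$$

We use (15) with $Y=K$ and with $Y=nK^{(2)}$, and then (13), (16) and (17):

$$
\delta_1=\int dE\left[p_{w\kappa}\operatorname{Re}K-p_w\operatorname{Re}(nK^{(2)})\right]
\ge\int dE\,(p_{w\kappa}-\kappa p_w)\operatorname{Re}K\ge0 .\tag{18}
$$

For $\delta_2$, put $y=-i\zeta$ and use the elementary integral

$$
F_*=\frac{\sqrt{y^2+\Delta^2}}{y}=1+\frac2\pi\int_0^\Delta d\epsilon\,\frac{\sqrt{\Delta^2-\epsilon^2}}{y^2+\epsilon^2}.
$$

Multiplying by $n=\Delta^2/y^2$ and inverting the Laplace transform gives $nF_*=\int_0^\infty dt\,c(t)e^{-\eta t}e^{iEt}$, with

$$
c(t)=\Delta^2\left[t+\frac2\pi\int_0^\Delta d\epsilon\,\sqrt{\Delta^2-\epsilon^2}\;\frac{\epsilon t-\sin\epsilon t}{\epsilon^3}\right]\ge0 .\tag{19}
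$$

The thermal weight $w$ is a superposition of Gaussians $e^{-\gamma E^2}$, $\gamma>0$, with positive weights. This known property of the logistic distribution [16] follows from Bernstein's theorem, since

$$
w(E)=\frac1{4k_BT}\prod_{k\ge0}\left[1+\frac{E^2}{(2k+1)^2\pi^2k_B^2T^2}\right]^{-2}
$$

is completely monotone in $E^2$ and vanishes at infinity. Thus $\delta_2$ is an absolutely convergent positive superposition of the real parts of

$$
\int dE\,e^{-\gamma E^2+iEt}K(E)=e^{-t^2/4\gamma}\int dE\,e^{-\gamma E^2}K\!\left(E+\frac{it}{2\gamma}\right),\qquad t\ge0 .\tag{20}
$$

The contour shift is allowed because $K$ is bounded and analytic. Since $\operatorname{Re}K\ge0$, we obtain $\delta_2\ge0$, which completes the proof of (12).

Combining (5), (11) and (12), and using $\kappa\operatorname{Re}F_*=\Delta^2\cosh^2u/|\zeta|^2$, we arrive at the main result:

$$
\boxed{S(0)\le N\,S_*(T,\eta)}\tag{21}
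$$

with

$$
S_*=\frac{8e^2k_BT}{h}\int dE\,w(E)\left[\frac{(|\zeta-\Delta|+|\zeta+\Delta|)^2}{4|\zeta|^2}-\operatorname{Re}\frac{\Delta^2}{\zeta^2}\right],\qquad \zeta=E+i\eta .\tag{22}
$$

It holds for all phases, all $T>0$ and all $\eta>0$. We verify below that the ballistic contact attains it.

Because $\Delta^2\le\Delta^2\cosh^2u\le\Delta^2+|\zeta|^2$, the bracket in (22), which is $\Phi(F_*)$, satisfies

$$
\frac{2\Delta^2\eta^2}{(E^2+\eta^2)^2}\le\Phi(F_*)\le1+\frac{2\Delta^2\eta^2}{(E^2+\eta^2)^2}.\tag{23}
$$

Together with $w\le1/4k_BT$, this proves the second inequality in (2). It also shows that $S_*\simeq e^2\Delta^2/\hbar\eta$ as $\eta\to0$ at fixed $T$. The peak value of Eq. (1), plus the Nyquist noise of an open channel, therefore bounds the noise per channel of every junction. No damping in the normal region is needed. When there is none, $S(0)$ is the same through every cross section separating the electrodes, and $N$ can be counted at the narrowest one, however large the cavities on either side.

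The bound can be refined when the transparency is limited. Consider two identical electrodes joined through $N_L$ and $N_R$ channels by a lossless normal region, and let $s_e,s_h$ now describe this whole region. A wave entering it returns, after one Andreev reflection, multiplied by $aV$, where

$$
V=\begin{pmatrix}0&e^{i\hat\varphi}s_h\\e^{-i\hat\varphi}s_e&0\end{pmatrix},\qquad \hat\varphi=\operatorname{diag}(\varphi_L,\varphi_R).
$$

This matrix has dimension $4(N_L+N_R)$ and is unitary at real energy. Expressed through the entering waves, Eq. (5) holds with $A$ and $J$ replaced by

$$
\mathcal A=\operatorname{Re}\frac{1+aV}{1-aV},\qquad \mathcal J=Q+V^\dagger QV,\qquad Q=\tau_zP .
$$

Here $P$ projects on the left channels, and $\operatorname{Re}$ denotes the Hermitian part. The electron block of $\mathcal J^2$ is $(P-s_e^\dagger Ps_e)^2=\hat t^\dagger\hat t\oplus\hat t'^\dagger\hat t'$, where $\hat t,\hat t'$ are the transmission blocks. The hole block is analogous. The eigenvalues of $\mathcal J^2$ are thus the normal transmission eigenvalues at $\pm E$.

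We have $\operatorname{Tr}(\mathcal{JAJA})\le\operatorname{Tr}(\mathcal J^2\mathcal A^2)$. Since $\tau_z$ commutes with $\mathcal J$ and anticommutes with $V$, we may average $\mathcal A^2$ over $V\to\pm V$ in the last trace. Each eigenvalue $x$ of the normal matrix $(1+aV)/(1-aV)$ obeys $|x|^2+1=2\kappa\operatorname{Re}x$. The average of $(\operatorname{Re}x)^2$ and $(\operatorname{Re}x^{-1})^2$ is then exactly $\Phi\big((x+x^{-1})/2\big)$. Hence

$$
\operatorname{Tr}(\mathcal{JAJA})\le\operatorname{Tr}\left[\mathcal J^2\,\Phi\!\left(\frac{1+a^2V^2}{1-a^2V^2}\right)\right],\tag{24}
$$

and the matrix $\Phi$ on the right is positive. If $V^2$ is a multiple of the identity, $\mathcal J$ commutes with $V$ and (24) is an equality.

Suppose that no transmission eigenvalue exceeds $\alpha$ at any energy. We use $\mathcal J^2\le\alpha$ in (24) and apply (12), taking for the $m_j$ the eigenvalues of $a^2V^2$. This gives

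$$
S(0)\le\alpha\,\frac{N_L+N_R}{2}\,S_* .\tag{25}
$$

If the scattering matrix is independent of energy, we can instead apply (12) with $r=1$ to each eigenvector of $V$. Since $\operatorname{Tr}\mathcal J^2=8g$, where $g$ is the normal conductance in units of $2e^2/h$, every such short junction obeys

$$
S(0)\le g\,S_* .\tag{26}
$$

All three bounds are attained. Take one channel with $\varphi_L=0$, $\varphi_R=\pi$ and the spin-dependent barrier

$$
s_{\uparrow,\downarrow}=\begin{pmatrix}\pm\sqrt{1-\alpha}&\sqrt\alpha\\ \sqrt\alpha&\mp\sqrt{1-\alpha}\end{pmatrix}.\tag{27}
$$

This is a spin-active interface with mixing angle $\pi$, of the type studied in Ref. [17]. Here $e^{i\hat\varphi}s_\downarrow e^{-i\hat\varphi}=-s_\uparrow$ and $s_\uparrow^2=1$, so $V^2=-1$. Equation (24) is then an equality, and $S(0)=\alpha S_*$ exactly. Parallel copies saturate (25) and (26) for every $\alpha$. At $\alpha=1$ the spin dependence disappears, and one recovers the ordinary ballistic contact, which saturates (21).

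The factor $\alpha$ in (25) cannot be replaced by the factor $\alpha^2$ of Eq. (1), even without magnetism. Place a spin-independent barrier at the centre of a ballistic wire of length $L$, so that $s_e=s_h=e^{iz\ell}s_\uparrow$ with $\ell=L/\hbar v_F$. At $\phi=0$ we have $V^2=e^{2iz\ell}$, and the noise is exactly $\alpha$ times that of the clean wire.

As $\eta\to0$ in this example, $\eta\kappa$ tends to $\xi=(\Delta^2-E^2)^{1/2}$ inside the gap and to zero outside. The function $\operatorname{Re}F$ develops peaks of weight $\pi\xi/(1+\ell\xi)$ at the subgap solutions $E_k$ of $E\ell-\arccos(E/\Delta)\in\pi\mathbb Z$. The integral of $wF^2$ stays bounded, as is seen by shifting its contour upward. Therefore

$$
S(0)\simeq\alpha\,\frac{4e^2}{\hbar\eta}\sum_k\frac{\xi_k^2}{1+\ell\xi_k}\,f(E_k)[1-f(E_k)] .\tag{28}
$$

For every $L>0$ this is of order $\alpha/\eta$, at a phase where Eq. (1) vanishes. It is the noise counterpart of the large single-level currents that Wendin and Shumeiko found in tunnel junctions [18].

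The same construction fixes the scale of the average current with which these fluctuations should be compared. One has

$$
\langle\hat I\rangle=\frac{e}{2h}\int dE\,f\operatorname{Tr}(JA)=\frac{e}{2h}\int dE\,f\operatorname{Re}(\operatorname{Tr}B-\operatorname{Tr}C).
$$

By (10) and (i), $\operatorname{Re}\operatorname{Tr}B\ge4N/\kappa$. Also $\operatorname{Tr}B-4N$ is analytic and $O(z^{-2})$, so its integral vanishes. The nonnegative function $\operatorname{Re}\operatorname{Tr}B-4N/\kappa$ thus has integral $4N\int dE\,(1-1/\kappa)$. This is at most $4N\pi\Delta$, because $1/\kappa\ge\sqrt{E^2-\Delta^2}/|E|$ outside the gap. The same holds for $C$. Since $0\le f\le1$, we get $|\langle\hat I\rangle|\le Ne\Delta/\hbar$, the familiar ballistic value [19]. The last term of (2) is the square of this largest current per channel multiplied by the time $\hbar/\eta$.

Through the fluctuation-dissipation relation $S(0)=4k_BTG$, our result also limits the low-frequency dissipative conductance of a phase-biased junction. Equations (21)–(23) give

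$$
G\le\frac{NS_*}{4k_BT}\le N\,\frac{2e^2}{h}\left[1+\min\left(\frac{\pi\Delta^2}{4\eta k_BT},\ \frac{2\Delta^2}{\eta^2}\right)\right].\tag{29}
$$

For $\Delta\to0$ this reduces to the Landauer limit. A measured conductance above $2Ne^2/h$ therefore sets an upper limit on the smallest electrode damping, with no model of the weak link required.

To summarize, the short ballistic contact at $\phi=\pi$ has the largest equilibrium zero-frequency noise of all junctions with the same number of channels, at every temperature and damping. For a lossless junction with $N$ channels on each side and transmission at most $\alpha$, the maximum is exactly $\alpha NS_*$. These statements hold in mean-field theory, with fixed phases and Andreev reflection from uniform electrodes. They do not address Coulomb interactions or the noise at finite frequency. Whether (26) extends to energy-dependent scattering, with $g$ replaced by its maximum over energy, remains open.
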